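# Exact Correlation-Length Exponent of the *ac* Conductivity in Renormalized Metal-Dielectric Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the small-loss scaling problem for the random $RL$–$C$ network at the percolation threshold under real space renormalization, that is, on self-dual hierarchical lattices. For every cell size $b\ge2$ and almost every frequency, we prove that the correlation length diverges with the loss as $R^{-\nu_b+o(1)}$, where $\nu_b=\log b/\log(b^2+(b-1)^2)$. The Wheatstone bridge gives $\log2/\log5=0.4307\ldots$, in place of the numerical estimate $0.41$. For large cells $\nu_b$ tends to the value $1/2$ predicted for films. We also find the typical real conductivity below the correlation length. At the lossless fixed point, the rescaled absorption has a limit law with Lévy tail exponent $1/2$, which is therefore not log-normal.

Keywords: Composites, Percolation, Renormalization, Self-averaging, Lévy tails.

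## 1 Introduction

Zekri, Zekri, Bouamrane and Brouers [1] examined how a metal-dielectric film at its percolation threshold departs from Dykhne's formula [2]
$$\sigma_D=\sqrt{\sigma_m\sigma_d}\tag{1}$$
when the loss $R$ in the metal tends to zero. The formula predicts a finite absorption in this limit, so it can hold only beyond a correlation length $L_c$ that diverges. Iterating Wheatstone bridges numerically, they estimated $L_c\sim R^{-0.41}$ and described the real conductivity at small loss as log-normal. They left open the accurate exponent and the nature of the tail.

The exponent $1/2$ had been proposed by Brouers et al. [3], and Baskin et al. [4] obtained it heuristically by counting one resonance per cell. Counting can give only a lower bound on $L_c$, because most resonances might couple very weakly to the applied field. Related work treats deterministic fractal circuits [5], the statistics of resonances [6], and numerical evidence of long tails in the reactance [7]. For elliptic media of high contrast, Armstrong, Kuusi and Loher [8] recently bounded the homogenization length by a power of the contrast. We know of no earlier proof of the exact exponent for a renormalized random $RL$–$C$ network.

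In this paper each bond is independently metallic or dielectric with probability $1/2$, and in units $L=C=1$,
$$\sigma_m=1/(R+i\omega),\qquad\sigma_d=i\omega .$$
We use the standard self-dual cell [9]. Two electrodes are joined by $b$ rows of $b$ horizontal bonds, and neighbouring rows are linked by vertical bonds at the inner nodes. The cell has
$$M=b^2+(b-1)^2$$
bonds, and $b=2$ is the Wheatstone bridge. The network of order $n$ is a cell whose bonds are independent networks of order $n-1$. It has size $b^n$ and conductivity $\sigma_n$. This is the renormalization of [1] with the renormalized bonds taken independent.

The proof draws on three known ideas: the stability of Cauchy laws under passive response functions [10], multiplicative cascades [11], and Furstenberg's argument for random matrix products in its operator form [12]. Section 2 derives the scaling laws from two statistical propositions, which are proved in Section 3.

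## 2 Scaling of the correlation length

Fix $0<\delta<1$. Let $L_c$ be the smallest size $b^n$ such that $\mathbb P(|\sigma_j/\sigma_D-1|>\delta)\le\delta$ for all $j\ge n$.

**Theorem 1.** *For every $b\ge2$ and Lebesgue-almost every $\omega>0$:*

*(a) For every $\delta$,*
$$\lim_{R\to0}\frac{\log L_c}{\log(1/R)}=\nu_b=\frac{\log b}{\log M}.$$

*(b) If $n\to\infty$ with $0<R\le M^{-n}$, then $\operatorname{Re}\sigma_n=R\,M^{\,n+o(n)}$ in probability.*

Constants $c,C$ below may depend on $b$.

**Network identities.** Give the bonds $x$ of the network of order $n$ admittances $a_x$. Let $F$ be its admittance, $D$ its Kirchhoff determinant, and $v_x=V_x/D$ the voltage drops at unit applied voltage. The polynomials $D$, $DF$, $V_x$ are affine in each variable, and $V_x\not\equiv0$ does not depend on $a_x$.

Current conservation gives $F=\sum a_xv_xv'_x$ for the drops $v'$ of any potential with the same electrode values. Hence
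$$\operatorname{Re}F=\sum_x|v_x|^2\operatorname{Re}a_x,\qquad F-\tilde F=(a_x-\tilde a_x)v_x\tilde v_x,\tag{2}$$
where the tilde denotes a change of the single bond $x$.

In the variables $z=(a-1)/(a+1)$, the function $F$ becomes a rational map $\varphi_n$ from the polydisc to the disc. It vanishes at $0$ and has modulus one when all inputs lie on the unit circle $\mathbb T$. By (2),
$$1-|\varphi_n|^2=\sum_xw_x(1-|z_x|^2),\qquad w_x:=|\partial_x\varphi_n|=|v_x|^2\frac{|1+a_x|^2}{|1+F|^2}.\tag{3}$$

Add a bond $0$ between the electrodes, and let $\Gamma$ be the orthogonal projection onto gradients. Since $F(1,\dots,1)=1$, the orthogonal matrix $2\Gamma-1$ has the form $\begin{pmatrix}0&s^T\\ s&S\end{pmatrix}$, with $s_x=v_x(1,\dots,1)$. In particular $\|s\|=1$ and $Ss=0$.

Put $Z=\operatorname{diag}(z_x)$, $Q=\det(1+ZS)$ and $H=(1+ZS)^{-1}$. By the matrix-tree theorem, $Q$ is proportional to $D(F+1)\prod(1-z_x)$, and the same determinant with bond $0$ included equals $Q(1-z_0\varphi_n)$. Taking a Schur complement gives
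$$\varphi_n=s^THZs,\qquad\partial_x\varphi_n=u_x^2,\qquad u=(1+SZ)^{-1}s,\qquad s^Tu=1.\tag{4}$$
Every bond lies on a cycle of length at most 4 and has an end of degree at most 4. So its effective resistance $\Gamma_{xx}$ lies in $[1/4,3/4]$, and $|S_{xx}|\le1/2$.

If the other inputs lie on $\mathbb T$ and $V_x\neq0$, then $z_x\mapsto\varphi_n$ is a disc automorphism $G$ with denominator $1+\gamma z_x$. Write $\Delta(G)=1-|\gamma|^2=1-|G(0)|^2$. Cramer's rule and the chain rule give
$$H_{xx}=\frac1{1+\gamma z_x},\qquad w_x=\Delta|H_{xx}|^2,\qquad\Delta(G\circ g)\ge\tfrac14\Delta(G)\Delta(g).\tag{5}$$
For a bond $e$ of a single cell this implies $\Delta\ge c|Qu_e|^2$, and $Qu_e$ is a polynomial.

Let $\mathcal R\lambda$ be the law of $\varphi=\varphi_1$ for independent inputs of law $\lambda$. The map $\mathcal R$ is weakly continuous at any $\lambda$ for which $Q\ne0$ almost surely. By self-duality it preserves symmetry under $z\to-z$. By the mean value theorem it fixes the uniform law $\lambda_C$ on $\mathbb T$, which describes a standard Cauchy reactance.

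After division by $\sigma_D$, the two bond values are $a=i\omega+R/2+O(R^2)$ and $1/a$. Thus $z_x=\pm\zeta$. As $R\to0$, the point $\zeta$ approaches $\xi=(i\omega-1)/(i\omega+1)$ normally to $\mathbb T$, with $1-|\zeta|\asymp R$. Write $Z_n(\zeta)=\varphi_n(\pm\zeta,\dots,\pm\zeta)$ for the random output and $\lambda_n(\zeta)$ for its law.

**The self-averaging regime.** Call a law on the closed disc *admissible* if it is symmetric and its restriction to $\mathbb T$ is absolutely continuous. For such a law $Q\ne0$ almost surely.

If some inputs are interior and $|\varphi|=1$, the maximum principle makes $\varphi$ constant in those inputs. This happens only for a null set of values of the others. Hence $\mathcal R\lambda$ is admissible and $\mathcal R\lambda(\mathbb T)=\lambda(\mathbb T)^M$.

Put $U(z)=1/(1-|z|^2)$, and let $T(\lambda)\ge1$ be the least $T$ with $\lambda(U>T)\le b^{-4}$.

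**Lemma 1.** *For admissible laws, $T(\mathcal R\lambda)\le2bT(\lambda)$, and $\mathcal R^n\lambda\to\delta_0$ uniformly on each set $\{T(\lambda)\le T_0\}$. Consequently $\mathcal R^n\lambda\to\delta_0$ whenever $\lambda$ is admissible and $\lambda(\mathbb T)<1$.*

*Proof.* We have $4U=2+1/\operatorname{Re}a+|a|^2/\operatorname{Re}a$. The drops along a row sum to $1$, and the currents through a column of horizontal bonds sum to $F$. Average these relations over rows and over columns, and apply Cauchy–Schwarz with (2). This gives
$$U(\varphi)\le b^{-2}\sum_{e\ \rm horizontal}U(z_e).\tag{6}$$
Equality requires both $v_e\operatorname{Re}a_e$ and $v_e\operatorname{Re}a_e/\bar a_e$ to be constant, so all horizontal inputs must agree.

If at most one horizontal input has $U>T$, use just one row and one column that avoid it. This gives $U(\varphi)\le2bT$, and the first claim follows.

Set $T_n=(2b)^nT_0$. Under $\mathcal R^n\lambda$, let $p_n=\mathbb P(U>T_n)$ and $A_n=\mathbb E[U;U\le T_n]$. Then
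$$p_{n+1}\le b^4p_n^2/2,\qquad A_{n+1}\le A_n-\eta_n+b^2p_nT_{n+1},$$
where $\eta_n\ge0$ is the expected gap in (6) on the event that all horizontal inputs have $U\le T_n$. Therefore
$$p_n\le p_02^{1-2^n},\qquad A_n+\sum_{j<n}\eta_j\le T_0(1+Cp_0).\tag{7}$$

Suppose that $n$ is large and $\mathbb P(U>1+\varepsilon)>\varepsilon$. By (7) and symmetry, the following event has probability bounded below: all inputs lie in a fixed compact subdisc, and two given horizontal inputs satisfy $U(z_1)>1+\varepsilon$ and $\operatorname{Re}(z_2\bar z_1)\le0$. Thus $\eta_n\ge c(\varepsilon,T_0)$.

So $\mathbb P(U>1+\varepsilon)\le\varepsilon$ is reached within a bounded number of steps. Restarting (7) there with $T_0=1+\varepsilon$ gives $p_n\le\varepsilon$ and $A_n\le1+C\varepsilon$ at all later steps. Since $U\geq1$, this proves uniform convergence. ∎

Define the crossover order
$$h(\zeta)=\min\{n:T(\lambda_n(\zeta))\le2\}.$$
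Let $\rho$ be the hyperbolic distance of curvature $-1$. The Schwarz–Pick lemma gives
$$U(Z_n(\zeta'))\le e^{\rho(\zeta,\zeta')}U(Z_n(\zeta)).\tag{8}$$
By Lemma 1, $Z_{h(\zeta)+j}(\zeta)\to0$ in probability as $j\to\infty$, uniformly in $\zeta$. Applying the lemma and (8) over steps of unit length also gives
$$|h(\zeta)-h(\zeta')|\le C(1+\rho(\zeta,\zeta')).\tag{9}$$

**Two statistical inputs.** Put $\|\lambda\|=\sum_{k\ge1}2^{-k}|\int z^kd\lambda|$. Among laws on $\mathbb T$, this vanishes only at $\lambda_C$. Let $P_\zeta$ be harmonic measure on $\mathbb T$ seen from $\zeta$.

**Proposition A (amplification of the loss).** *There is $c>0$ such that, for every large $m$, some open neighbourhood $\mathcal N_m$ of $\lambda_C$ has the following property. Every $\lambda\in\mathcal N_m$ carried by the open disc satisfies $T(\mathcal R^m\lambda)\le T(\lambda)/(cM^m)$.*

**Proposition B (attraction to the Cauchy law).** *Uniformly in $|\zeta_*|<1$,*
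$$\lim_{\ell\to\infty}\frac1\ell\sum_{j<\ell}\int\|\lambda_{h(\zeta_*)+j}(\xi)\|\,P_{\zeta_*}(d\xi)=0.$$

**Proof of Theorem 1.**

*An alternative.* For each large $m$ there are $\eta>0$ and $j_0$ with the following property. A symmetric law on the open disc with $\|\lambda\|\le\eta$ either lies in $\mathcal N_m$ or has $T(\mathcal R^j\lambda)\le2$ for some $j\le j_0$.

Otherwise, counterexamples would have a limit $\lambda\ne\lambda_C$ with $\|\lambda\|=0$. Replacing each interior point of $\lambda$ by its harmonic measure then gives $\lambda_C$. So $\lambda$ is admissible and $\lambda(\mathbb T)<1$. Lemma 1 and the continuity of $\mathcal R^j$ at $\lambda$ give a contradiction.

*One range of scales.* Fix a small $\varepsilon>0$, and choose $m$ with $(cM^m)^{1+\varepsilon}>M^m$. Let $1-r^2=M^{-\ell}$ and
$$\zeta=\frac{\zeta_*+re^{i\theta}}{1+\bar\zeta_*re^{i\theta}},\qquad\theta\text{ uniform}.\tag{10}$$
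The function $\zeta\mapsto\|\lambda_n(\zeta)\|$ is subharmonic. By Proposition B, outside a set of $\theta$ of measure $o(1)$, it exceeds $\eta$ for only $o(\ell)$ of the $2\ell$ orders starting at $h(\zeta_*)$.

At order $h(\zeta_*)$, (8) gives $T\le8M^\ell$. Follow $J=\lceil(1+\varepsilon)\ell/m\rceil$ blocks of $m$ steps. If the second alternative never occurred at the start of a block, Proposition A and Lemma 1 would give at the end
$$T\le8M^\ell(cM^m)^{-J}e^{o(\ell)}<1,$$
which is impossible. Hence $h(\zeta)\le h(\zeta_*)+Jm+j_0$. Using (9) for the exceptional $\theta$, we obtain, for one large $\ell$ and all $\zeta_*$,
$$\mathbb E_\theta\,h(\zeta)\le h(\zeta_*)+(1+2\varepsilon)\ell.\tag{11}$$

*Almost every frequency.* Iterate (10) from $\zeta_0=0$ with independent angles. The increments of $h(\zeta_k)$ are bounded, by (9). Those of $\log(1-|\zeta_k|^2)$ are bounded and have conditional mean $\log(1-r^2)$. The strong law for martingales gives, almost surely,
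$$h(\zeta_k)\le(1+2\varepsilon)k\ell+o(k),\qquad1-|\zeta_k|=M^{-k\ell+o(k)}.$$

Since $|\zeta_{k+1}-\zeta_k|\le C_\ell(1-|\zeta_k|)$, the walk converges to a point $\xi$ with $|\zeta_k-\xi|\le M^{-k\ell+o(k)}$. By rotation invariance, $\xi$ is uniform on $\mathbb T$. The point $(1-M^{-k\ell})\xi$ is at hyperbolic distance $o(k)$ from $\zeta_k$. Use (9) and let $\varepsilon\to0$. For almost every $\xi$,
$$h(\zeta)\le(1+o(1))\log_M\frac1{1-|\zeta|}\quad\text{as }\zeta\to\xi\text{ nontangentially}.\tag{12}$$
With Lemma 1, this is the upper bound in (a).

*Lower bound on the absorption.* Let $R\le M^{-n}$ and $\zeta'=(1-M^{-(1-\varepsilon)n})\xi$. By (12), $Z_n(\zeta')\to0$ in probability. Then (8) gives, with probability tending to one,
$$1-|Z_n(\zeta)|^2\ge c(\omega)RM^{(1-\varepsilon)n}.\tag{13}$$

*Upper bound on the absorption.* This step is the counting of resonances. The function $Z_n$ is a Blaschke product with at most $M^n$ zeros $\beta_j$. For $|\zeta-\xi|\le2(1-|\zeta|)$,
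$$1-|Z_n(\zeta)|^2\le\sum_j\frac{(1-|\zeta|^2)(1-|\beta_j|^2)}{|1-\bar\beta_j\zeta|^2}\le C(1-|\zeta|)\,|Z_n'(\xi)|.\tag{14}$$
The mean of $|Z_n'|$ over $\mathbb T$ is the number of zeros.

Next, $F=(1+Z_n)/(1-Z_n)$ has positive real part and $F(0)=1$. By the Hardy–Littlewood maximal theorem, its nontangential maximum $F^*$ satisfies $\int(F^*)^{1/2}\le C$. Borel–Cantelli shows that, for almost every $\xi$ and all large $n$,
$$\mathbb E|Z_n'(\xi)|\le n^2M^n,\qquad\mathbb E\,F^*(\xi)^{1/2}\le n^2.$$

Finally, $\sigma_n=\sigma_DF$ and $\sigma_D=1+O(R)$, so
$$\operatorname{Re}\sigma_n=\tfrac14|1+F|^2(1-|Z_n|^2)+O(R|F|).$$
With (13) and (14), this proves (b). Taking $n=\lfloor(1-\varepsilon)\log_M(1/R)\rfloor$ in (b) gives $\operatorname{Re}\sigma_n\to0$ in probability, which is the lower bound in (a). ∎

## 3 Statistics of the conductivity

We begin at the fixed point. Give the bonds admittances $(R+iX_x)/(1+iRX_x)$, with independent standard Cauchy variables $X_x$. Equivalently, the $z_x$ are uniform on the circle of radius $(1-R)/(1+R)$.

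**Theorem 2.** *In this ensemble,*
$$M^{-n}\lim_{R\to0}\frac{\operatorname{Re}\sigma_n}{R}\ \longrightarrow\ (1+X^2)W\quad\text{in law},$$
*where $X$ is standard Cauchy, $W>0$ and $\mathbb E[W\mid X]=1$. For $t\ge1$,*
$$c\,t^{-1/2}\le\mathbb P\big((1+X^2)W>t\big)\le C\,t^{-1/2}.$$

Both this theorem and Proposition A rest on the next inequality. It ensures that the total intensity $\sum w_x$ is not carried by rare samples.

**Lemma 2.** *For one cell with independent inputs of law $\lambda_C$,*
$$\chi:=-\frac1M\sum_e\mathbb E\log w_e<\log M .$$

*Proof.* By Jensen's formula along $t\mapsto tz$, the mean of $\log|u_e|$ is at least the corresponding mean for its lowest homogeneous term. For a horizontal bond that term is $1/b$. For a vertical bond it is $-\sum_fS_{ef}s_fz_f$.

König's sharp Khintchine inequality [13], in the limit of exponent zero, states that
$$\mathbb E\log\Big|\sum c_fz_f\Big|^2\ge\log\Big(\tfrac12\sum|c_f|^2\Big).$$
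Therefore
$$M\chi\le M\log b^2+\sum_{e\ \rm vertical}\log\frac2{\kappa_e},\qquad\kappa_e=\sum_{f\ \rm horizontal}S_{ef}^2.\tag{15}$$

A unit current injected across a vertical bond leaves the electrodes equipotential, because $s_e=0$. We may thus compute $\kappa_e$ from the eigenfunctions $\sin(\pi jx/b)\cos(\pi k(y-\frac12)/b)$ of the grounded cell. Put $\tau_j=\sin^2(\pi j/2b)$ and $p_x(j)=(2/b)\sin^2(\pi jx/b)$. For the bond in column $x$ between rows $y$ and $y+1$,
$$\kappa_e=\sum_{j,k=1}^{b-1}p_x(j)p_y(k)\frac{4\tau_j\tau_k}{(\tau_j+\tau_k)^2}.$$

The matrix $p$ is doubly stochastic. The diagonal entries of the one-dimensional Dirichlet Laplacian and of its square give $\sum_jp_x(j)\tau_j=1/2$ and $\sum_jp_x(j)\tau_j^2\le3/8$. Jensen's inequality with the probability weights $4p_x(j)p_y(k)\tau_j\tau_k$ yields $\kappa_e\ge4/9$. Also $\kappa_e\le1$, so convexity gives $-\log\kappa_e\le1.46(1-\kappa_e)$.

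Let $f(r)=\big((1-r^2)/(1+r^2)\big)^2$, which decreases on $[0,1]$. Since $\tau_j/\tau_k\ge(j/k)^2$ for $j<k$,
$$\sum_{e\ \rm vertical}(1-\kappa_e)\le2\sum_{k=2}^{b-1}\sum_{j=1}^{k-1}f(j/k).$$
We have $\int_0^1f=2-\pi/2$ and
$$f''=\frac{8(-1+8r^2-3r^4)}{(1+r^2)^4}\le4,$$
where the bound follows from $(1+r^2)^4\ge1+4r^2+6r^4$.

For $k\ge3$, the trapezoidal rule bounds the inner sum by
$$k(2-\pi/2)-\tfrac12+\tfrac1{3k}\le0.45(k-1).$$
For $k=2$ the inner sum is $0.36$. With $q=b-1$, the sum in (15) is thus at most
$$q^2\log2+0.66\,q(q-1).$$

It remains to see that this is less than $M\log(M/b^2)$. For $b=2$ the comparison is $0.70<1.11$, and for $b=3$ it is $4.10<4.78$. For $b\ge4$, use
$$M\log(M/b^2)\ge M\log2+M-2b^2\ge2q^2\log2-0.31(2q+1).$$
The comparison then reduces to $0.033q^2+0.04q>0.31$, which holds for $q\ge3$. ∎

**The intensity cascade.** View the bonds of order $n$ as the vertices at depth $n$ of an $M$-ary tree. Since $\lambda_C$ is fixed, the values extend consistently to the infinite tree. Put
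$$W_n=M^{-n}\sum_{\text{depth }n}w_x.$$
A change of variable in $z_e$ gives $\mathbb E[w_e\mid\varphi]=1$. So $W_n$ is a martingale when the tree is revealed from the root.

For a uniformly chosen $x$ at depth $n$, the map $G_n:z_x\mapsto\varphi_n$ is a product of $n$ independent, identically distributed automorphisms. It is independent of $z_x$. By (5),
$$\mathbb E\log\Delta(G_n)=\mathbb E\log w_x=-n\chi.$$

Since $\|G'\|_\infty\le4/\Delta(G)$, Lemma 2 provides $m$ with $\mathbb E\log\|G_m'\|_\infty<m\log M$. Small positive moments of $\|G_m'\|_\infty$ are finite, because a nonzero polynomial has small negative moments on the torus. Hence $\mathbb E\|G_m'\|_\infty^{\varepsilon}<M^{m\varepsilon}$ for some $0<\varepsilon<1$. Submultiplicativity gives $\vartheta<1$ with
$$M^{-n(1+\varepsilon)}\sum_x\mathbb Ew_x^{1+\varepsilon}\le M^{-n\varepsilon}\,\mathbb E\|G_n'\|_\infty^\varepsilon\le C\vartheta^n .$$

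Given the first $n$ levels, $W_{n+1}-W_n$ is a sum of independent centred terms. The von Bahr–Esseen inequality [14] bounds its $(1+\varepsilon)$-th absolute moment by twice the sum of theirs. Thus $\mathbb E|W_{n+1}-W_n|^{1+\varepsilon}\le C\vartheta^n$, and
$$W_n\to W\quad\text{in }L^{1+\varepsilon}.\tag{16}$$

**Proof of Theorem 2.** Let $iX$ be the lossless admittance at the root. By (3), the rescaled absorption equals $(1+X^2)W_n$. Then (16) gives the limit and $\mathbb E[W\mid X]=1$.

We have $W=M^{-1}\sum_ew_eW^{(e)}$, where the $W^{(e)}$ are independent copies of $W$ and all $w_e>0$. So $\mathbb P(W=0)$ equals its own $M$-th power. As $\mathbb EW=1$, it vanishes.

Markov's inequality bounds the tail above by $\mathbb E\min(1,(1+X^2)/t)\le Ct^{-1/2}$.

For the lower bound, (4) gives $\sum w_e\ge1$, so $W\ge\min_eW^{(e)}/M$. Given $z_e$, the law of $\varphi$ is harmonic measure from $s_e^2z_e/(1+S_{ee}z_e)$. This point has modulus at most $1/2$, so the joint density of $(z_e,\varphi)$ is at most 3. Since $W^{(e)}$ and $\varphi$ are independent given $z_e$,
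$$\mathbb P(W<c/M\mid X)\le3M\,\mathbb P(W<c)\le\tfrac12$$
for small $c$. The Cauchy tail of $X$ completes the proof. ∎

**Proof of Proposition A.** First let the inputs have law $\lambda_C$. Mark each with probability at least $1-b^{-4}$, allowing the mark to depend on that input. Let $\Sigma_n$ be the part of $W_n$ due to marked bonds.

By (5), $w_x=\operatorname{Re}(2H_{xx}-1)$ on the torus. This is a positive pluriharmonic function of the other inputs, and its value at their origin is at most 3. So $\mathbb E[w_x\mid z_x]\le3$, and $\mathbb E\Sigma_n\ge1-3b^{-4}>1/2$. With (16), Hölder's inequality gives $\mathbb P(\Sigma_n>1/4)\ge c_0$, uniformly in $n$ and in the marking.

Now $\Sigma_{n+j}$ is at least $M^{-j}\min_{\text{depth }j}w_x$ times the largest of $M^j$ independent copies of $\Sigma_n$. Choose $j$ large and then $c$ small. For all $m>j$ and every such marking,
$$\mathbb P(\Sigma_m>c)>1-b^{-4}.\tag{17}$$

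Next let laws $\lambda$ on the open disc tend to $\lambda_C$, and mark the inputs with $U\le T(\lambda)$. Every subsequential limit of the marked laws is of the above type. By almost sure continuity, (17) therefore holds for $\lambda$ near $\lambda_C$. On its event, (3) gives $1/U(\varphi_m)\ge cM^m/T(\lambda)$. ∎

**Proof of Proposition B.** The difficulty is that the lossless laws are discrete at every finite order. We show that duality supplies enough independent signs to smooth them in the limit.

*Step 1: a stationary limit.* Take any sequence of points $\zeta_*$, with $\ell\to\infty$. Choose $j<\ell$ uniformly and $\xi$ with law $P_{\zeta_*}$. Along a subsequence, $(\lambda_{h(\zeta_*)+j+t}(\xi))_{t\in\mathbb Z}$ converges in law to a stationary sequence $(\mu_t)$ of random symmetric laws on $\mathbb T$. Terms of negative order may be defined arbitrarily. We must show that $\mu_0=\lambda_C$ almost surely.

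Write $\mathbb P_\mu,\mathbb E_\mu$ for probability and expectation given the sequence, and $\mathbb E$ for the full average. Let $z$ have conditionally independent coordinates of law $\mu_t$. For every plurisubharmonic $f$ continuous on the closed polydisc,
$$\mathbb Ef(z)\ge f(0).$$
Indeed, before the limit this is the submean inequality at $\zeta_*$, where $Z_{h(\zeta_*)+j+t}(\zeta_*)\to0$ in probability.

Apply this to $\log(|P|+\varepsilon)$, for a polynomial $P$ with $P(0)\ne0$. It follows that $\log|P(z)|$ is integrable. In particular, almost surely $z_e\ne\pm1$ and $Q\ne0$, so $\mu_{t+1}=\mathcal R\mu_t$.

Apply it also to $\pm\operatorname{Re}f(rz)^{1/2}$, for rational $f$ with positive real part, and let $r\uparrow1$. This gives $\mathbb E|f|^{1/2}\le\sqrt2|f(0)|^{1/2}$. The quadratic form of $H$ has positive real part, so polarization yields, for networks of every order,
$$\mathbb E|H_{xy}|^{1/2}\le C,\qquad\mathbb E|1+F|^{1/2}\le C.\tag{18}$$

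*Step 2: contraction along a path.* Let bond 1 be the first bond of the top row. Let $g_t$ be the map $z_1\mapsto\varphi$ when the other inputs have law $\mu_t$. Since $Qu_1$ does not vanish at $0$, Step 1 gives $\mathbb E\log(1/\Delta(g_t))<\infty$.

On $L^2(\mathbb T)$, define the average of unitary operators
$$\mathcal A_tf=\mathbb E_\mu\big[|g_t'|^{1/2}f\circ g_t\big].$$
We claim that $\|\mathcal A_t\|<1$ almost surely. Otherwise there are unit vectors $f_n,\tilde f_n$ with $\mathbb E_\mu\||g_t'|^{1/2}f_n\circ g_t-\tilde f_n\|^2\to0$. Weak limits of $|\tilde f_n|^2$ and $|f_n|^2$ are then probability measures $\tilde\pi,\pi$ such that almost every $g_t$ carries $\tilde\pi$ to $\pi$.

Let $e$ and $e'$ be the horizontal and vertical bonds meeting the inner end of bond 1. Replacing $a_e$ by $1/a_e\ne a_e$ preserves the input law and changes $g_t$ into a map $\tilde g_t$. By (2), $\tilde g_t^{-1}g_t$ is parabolic, with double fixed point at the projective root of $V_e$ as a function of $a_1$. It preserves $\tilde\pi$, so $\tilde\pi$ is the point mass at that root. The same holds for $e'$. But Kirchhoff's law reads
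$$a_1V_1=a_eV_e+a_{e'}V_{e'},$$
so the common root must be $a_1=0$.

When $a_1=0$ and all other admittances equal 1, the bond $e$ carries a nonzero current. This follows from Kirchhoff's tree formula, since all simple paths between the electrodes that use this outer bond cross it in the same direction. By Step 1, $V_e|_{a_1=0}\ne0$ almost surely, and hence also $V_{e'}|_{a_1=0}\ne0$. Thus both roots above are well defined and differ from $0$. This contradiction proves the claim.

*Step 3: perturbations of every size.* Fix $\alpha$ by $M^\alpha=2^{1/1000}$. Put $\varepsilon=\alpha/4$ and, for large $k$, $m=\lfloor\alpha k\rfloor$. Consider the tree whose vertices at depth $t$ have law $\mu_{-t}$.

From a vertex $x$ at depth $m$, descend $t$ times through bond 1. Let $z$ be the value reached and $G_t$ the map from it to $z_x$. Reversing the sign of $z$ moves $z_x$ by
$$d_{x,t}=|G_t(z)-G_t(-z)|=\frac{2\Delta(G_t)}{|1+\gamma z|\,|1-\gamma z|}.$$
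Call $x$ *good* if, for every $r\in[2^{-2k},1]$, some $1\le t\le k^2$ has $2^{-\varepsilon k}r\le d_{x,t}\le r$.

For almost every sequence $(\mu_t)$ there is a constant $C_\mu$ such that the following three statements hold with $\mathbb P_\mu$-probability tending to one.

- We have $\Delta(G_t)\le2^{-3k}$ at $t=\lfloor C_\mu k\rfloor$. Indeed,
$$\mathbb E_\mu\Delta(G_t)^{1/2}\le2\,\mathbb E_\mu\!\int|G_t'|^{1/2}\le2\prod_{j=m+1}^{m+t}\|\mathcal A_{-j}\|,$$
and Step 2 with the ergodic theorem gives exponential decay of the product.
- Each of the first $C_\mu k$ factors has $\Delta(g)\ge4\cdot2^{-\varepsilon k/2}$. Indeed, integrability makes $\sum_j\mathbb P_\mu(\log(4/\Delta(g_{-j}))>\eta j)$ finite for every $\eta>0$, and dominated convergence applies.
- We have $\Delta(G_t)\le d_{x,t}\le2^{\varepsilon k/2}\Delta(G_t)$ for all $t\le k^2$. By (5), (18) and symmetry, the averaged failure probabilities are summable in $k$.

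Taking the first $t$ with $\Delta(G_t)\le2^{-\varepsilon k/2}r$ and using (5), we conclude that $\mathbb P_\mu(x\text{ is good})\to1$.

*Step 4: $\mu_0$ has a density.* Call an event *negligible* if its $\mathbb P_\mu$-probability is almost surely summable in $k$. Put $B=2^{k/100}$. In the top $m$ levels, all $|H_{xy}|$ and $|1+F|$ are at most $B$ outside a negligible event, since (18) bounds the averaged failure probability by $CM^{2m}B^{-1/2}$.

Each row of a cell contains a bond with $|v_e|\ge1/b$. Choose one in each of the first two rows, recursively from the root. This gives a binary subtree whose $2^m$ leaves satisfy $B^{-3}\le w_x\le B^2$, by (3) and (5).

There are at most $(b^2)^{2^m}$ possible subtrees. The vertices at depth $m$ fail to be good independently, with probability $\eta_k\to0$. So the probability that some such subtree has fewer than half its leaves good is at most $(2b^2\sqrt{\eta_k})^{2^m}$, which is summable.

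For each $x$ at depth $m$, choose $t_x$ independently and uniformly in $\{1,\dots,k^2\}$, and put $d_x=d_{x,t_x}$. By Chebyshev's inequality, outside a negligible event at least $2^m/(4k^2)$ vertices satisfy
$$d_x\le2^{-0.9k},\qquad2^{-\varepsilon k}\le2^{k+2}w_xd_x\le1.\tag{19}$$

Condition on the $t_x$, on the side inputs along these paths, and on the pairs $\{z,-z\}$ at their ends. Where $d_x>2^{-0.9k}$, condition on the sign too. The remaining signs are independent and fair. Outside a negligible event, some choice of them satisfies the bounds by $B$ and has the stated number of vertices obeying (19). We expand about that choice.

There $\|H\|\le B^2$. By (4), $\varphi_m$ is holomorphic and bounded by $4B^2$ on the surrounding polydisc of radius $1/(2B^2)$. Hence $\log\varphi_m$ is holomorphic and bounded on the polydisc of radius $cB^{-4}$. Cauchy's estimate bounds its second-order remainder by $CB^82^{-1.8k}$. Thus
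$$\arg\varphi_m=\theta_0+\sum_x\beta_x\iota_x+O(2^{-3k/2}),$$
where the $\iota_x\in\{0,1\}$ are independent and fair, and $w_xd_x\le|\beta_x|\le\frac\pi2w_xd_x$.

Take Littlewood–Paley kernels $\psi_k$ with spectrum in $2^{k-1}\le|j|\le2^{k+1}$, such that $\|\psi_k\|_1\le C$ and $\|\psi_k'\|_1\le C2^k$. At these frequencies, (19) gives
$$\prod_x|\cos(j\beta_x/2)|\le\exp(-c2^{m-2\varepsilon k}/k^2).$$
Up to the summable contribution of the negligible events,
$$\|\mu_0*\psi_k\|_1\le C2^{-k/2}+C2^k\exp(-c2^{\alpha k/2}/k^2).$$
The sum over $k$ converges, so $\mu_0$ is absolutely continuous.

*Step 5: identification.* Let $\mu$ be any symmetric law with a density $f$, and put $A=\{f\ge c\}$, where $c>0$ is small. Suppose the inputs of a cell are density points of $A$, with $Q\ne0$ and with two nonzero derivatives $w_1,w_2$. Then $\mathcal R\mu$ dominates a positive multiple of $\lambda_C$ near the output.

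To see this, solve for $z_1$ in terms of the output and the other inputs. The solution has nonzero derivative in $z_2$. So, for all sufficiently close outputs, every input lies in $A$ on most of a small box of values of $z_2,\dots,z_M$. Integrating over that box gives the lower bound.

Apply this with a density point $z\ne\pm1$ on the first row and $-z$ on the other rows. As a polynomial in the vertical admittances, $D$ has a nonzero constant term, so we can choose them among density points with $D\ne0$. The cell is then balanced, all horizontal drops are $1/b$, and
$$F=\frac{a+(b-1)/a}{b}.$$

In the disc this is a Blaschke product $\Phi$ of degree two, with $\Phi(0)=0$ and $\Phi(\pm1)=1$. Hence $|\Phi'|>1$ on $\mathbb T$, and its iterates spread any arc over the whole circle. Repeating the argument, some $\mathcal R^j\mu$ is locally bounded below everywhere except possibly at $1$. Symmetry covers that point, so $\mathcal R^j\mu\ge\eta\lambda_C$ for some $\eta>0$.

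Replace this component $\eta\lambda_C$ by $\eta\delta_0$. By the mean value theorem, the moments $\int z^k$ of all later iterates are unchanged. By Lemma 1 they tend to zero, so $\|\mathcal R^n\mu\|\to0$. Stationarity now gives $\mathbb E\|\mu_0\|=\lim_n\mathbb E\|\mu_n\|=0$. ∎

## 4 Conclusion

We have determined the correlation-length exponent of the two-component $RL$–$C$ network for every self-dual $b\times b$ renormalization. The critical loss at size $N$ is $N^{-1/\nu_b+o(1)}$, and below it the typical real conductivity is $RN^{1/\nu_b+o(1)}$. The count of resonances gives the right exponent because the lossless flow is attracted to the Cauchy law, at which the intensity cascade does not degenerate. The Wheatstone exponent $\log2/\log5$ lies near the estimate $0.41$ of [1], and the value $1/2$ of [3,4] is approached only as the cell grows.

At the fixed point, the limiting absorption has tail exponent $1/2$ and infinite mean. This excludes a log-normal limit, and it supports the use of typical values rather than sample averages recommended in [1].

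The results have three limits:

- Theorem 1 excludes a null set of frequencies, so it does not certify a prescribed one such as $\omega=1$.
- Theorem 2 concerns the fixed-point ensemble, not the two-component network.
- The theorems are exact on hierarchical lattices, which omit the correlations between neighbouring cells of a square sample. For the square lattice itself ($n=1$, $b=N$), inequality (14) excludes self-averaging at most frequencies when $N^2R\to0$. We have not proved the converse there.
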